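\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Multi-Frequency Oscillation Estimates via Riesz Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krause's $L^2(\R)$ and $L^p(\R)$ variational estimates for Bourgain's multi-frequency Fourier multipliers. Given $N$ frequencies, a Riesz product divides the scales into at most $N+1$ blocks, on each of which the operator is an average of single-frequency operators. This replaces the usual metric entropy argument, and lowers the $L^2(\R)$ constant for the $r$-variation from $(\frac{r}{r-2})^2\log^2 N$ to $\frac{r}{r-2}+\log N$. The weak-type endpoint then follows from the classical Calder\'on--Zygmund decomposition.
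\end{abstract}

\maketitle

\section{Introduction}
This paper concerns Fourier projections onto shrinking neighborhoods of a finite set. Fix a set $\Theta\subset\R$ of $N\geq1$ frequencies, and for $k\in\Z$ put
\[ R_k:=\Theta+(-2^{-k},2^{-k}),\qquad \Xi_kf:=(\mathbf 1_{R_k}\hat f)^\vee. \]
Bourgain's proof of the polynomial ergodic theorem \cite{B} rests on the inequality
\begin{equation}\label{e:bourgain}
\|\sup_k|\Xi_kf|\|_{L^2(\R)}\leq C\log^2(2N)\,\|f\|_{L^2(\R)},
\end{equation}
in which some power of $\log N$ must appear \cite{BKO}. For questions of convergence, one wants to replace the supremum by the following larger quantity.

\begin{definition}
For $2\leq r<\infty$, the \emph{$r$-variation} of a family of complex numbers $\{c_k\}$ is
\[ \V^r(c_k):=\sup_{k_0<k_1<\dots<k_n}\Big(\sum_{i=1}^n|c_{k_i}-c_{k_{i-1}}|^r\Big)^{1/r}. \]
For a family of functions, $\V^r$ is taken pointwise.
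\end{definition}

Apart from textbook facts, our only input is the single-frequency theory, that is, L\'epingle's inequality \cite{Le} in its form for the averages
\[ A_tg(x):=\int_0^1g(x-ts)\,ds. \]
See \cite[\S3]{B} and \cite{JSW}; the statement with this constant is the case $d=1$ of \cite[Corollary 3.6]{ZK}.

\begin{proposition}[L\'epingle's Inequality for Averages]\label{p:lep}
If $1<q<\infty$ and $r>2$, then
\[ \|\V^r(A_tg:t>0)\|_{L^q(\R)}\leq C_q\frac r{r-2}\|g\|_{L^q(\R)}. \]
\end{proposition}

Call $\Theta$ \emph{separated} if $|\theta-\theta'|>1$ for all distinct $\theta,\theta'\in\Theta$. In that case we also consider the smooth multipliers
\[ \widehat{\Phi_kf}(\beta):=\sum_{\theta\in\Theta}\varphi(2^k(\beta-\theta))\hat f(\beta),\qquad k\geq1, \]
where $\varphi\in\mathcal C_c^\infty(-1/2,1/2)$ is fixed and $\varphi(0)=1$.

The main theorem of Krause \cite{K} states that, for separated $\Theta$ with $N\geq2$, the operators $\V^r(\Xi_kf:k\in\Z)$ and $\V^r(\Phi_kf:k\geq1)$ are bounded on $L^2(\R)$ with constant $C(\frac r{r-2})^2\log^2N$, and that the second is bounded on $L^p(\R)$, $1<p<\infty$, with constant $C_{\epsilon,p}(\frac r{r-2})^2N^{|1/p-1/2|+\epsilon}$. The next two theorems contain these assertions, as well as the endpoint estimate of \cite{K}, with smaller constants.

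\begin{theorem}\label{t:L2}
For every set $\Theta$ of $N$ frequencies and every $r>2$,
\[ \|\V^r(\Xi_kf:k\in\Z)\|_{L^2(\R)}\leq C\Big(\frac r{r-2}+\log N\Big)\|f\|_{L^2(\R)}. \]
If $\Theta$ is separated, then $\V^r(\Phi_kf:k\geq1)$ obeys the same bound.
\end{theorem}

\begin{theorem}\label{t:Lp}
Let $\Theta$ be separated and $r>2$. Then
\begin{equation}\label{e:weak}
\|\V^r(\Phi_kf:k\geq1)\|_{L^{1,\infty}(\R)}\leq C\Big(\frac r{r-2}+\log N\Big)N^{1/2}\|f\|_{L^1(\R)},
\end{equation}
and for all $1<p<\infty$ and $\epsilon>0$,
\begin{equation}\label{e:Lp}
\|\V^r(\Phi_kf:k\geq1)\|_{L^p(\R)}\leq C_{\epsilon,p}\frac r{r-2}N^{|1/p-1/2|+\epsilon}\|f\|_{L^p(\R)}.
\end{equation}
\end{theorem}

Taking $r=3$ in Theorem \ref{t:L2} shows that \eqref{e:bourgain} holds with a single logarithm. We do not revisit the application in \cite{K} to ergodic averages along $\lfloor P(n)\rfloor$.

Earlier proofs for general frequencies follow Bourgain's entropy method. One freezes the coefficients of an exponential sum, covers the resulting sequence in $\ell^2(\Theta)$ by balls of every dyadic radius, and counts the balls by a vector-valued L\'epingle inequality with exponent close to $2$. Nazarov, Oberlin and Thiele \cite{NOT} adapted this method to the $r$-variation. Zorin-Kranich \cite[Proposition 3.9]{ZK} used it to obtain the $L^2(\R)$ constant $(\frac r{r-2})^2\log^2N$ in the separated regime, and the same constant appears in the recent work \cite{FK}. The scales at which the intervals making up $R_k$ merge require a second argument \cite{B,DLTT,NOT,K}: one groups the scales into blocks, and passes between blocks by the Rademacher--Menshov inequality.

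Our observation is that the second argument suffices by itself, provided the blocks are chosen well. We choose them according to the size of the average of
\[ G(t):=\prod_{\theta\in\Theta}(1+\cos2\pi\theta t) \]
at scale $2^k$. This average decreases with $k$ and lies between $1$ and $2^N$, so it can halve at most $N$ times. While it stays within a factor of two, the variation is bounded with no loss in $N$.

\subsection{Acknowledgements}
The closest precedent for our argument is Lacey's simple proof of a form of \eqref{e:bourgain} for separated frequencies with a common denominator \cite{L}; see also \cite{KMT}. There, periodicity handles the large scales and the Rademacher--Menshov inequality handles the small ones. Here $G$ serves as a substitute for the set of common periods, in the spirit of the Riesz products and Bohr sets of additive combinatorics \cite[Chapter 4]{TV}. Averaging over translations is a device of Bourgain \cite{B}, and the truncation that ends \S\ref{s:L2} is Calder\'on's \cite{C}. In \S\ref{s:Lp}, the treatment of $p>2$ by Cauchy--Schwarz and interpolation follows Demeter \cite{D} and Krause \cite{K}. For the endpoint, the standard vector-valued argument of \cite{BCP} takes the place of the multi-frequency decomposition of \cite{NOT}. I have not seen Proposition \ref{p:block}, or the resulting single logarithm, in earlier work.

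\section{Preliminaries}
\subsection{Notation}
We write $e(t):=e^{2\pi it}$ and $\hat f(\beta):=\int f(x)e(-\beta x)\,dx$, and abbreviate $\|\cdot\|_{L^p(\R)}$ to $\|\cdot\|_p$. Let $\theta(\beta)$ be the point of $\Theta$ nearest to $\beta$ (the smaller one, in case of a tie), and set
\[ \eta(\beta):=\beta-\theta(\beta),\qquad\text{so that}\qquad R_k=\{\beta:|\eta(\beta)|<2^{-k}\}. \]

\subsection{Asymptotic Notation}
The statement $X\lesssim Y$ means $X\leq CY$. Constants may depend on the fixed function $\varphi$, through its $\mathcal C^3$ norm only, and on any parameters displayed as subscripts. They never depend on $\Theta$, $N$ or $r$.

\subsection{Elementary Oscillation Inequalities}
The $r$-variation is a seminorm, and
\begin{equation}\label{e:triv}
\V^r(c_k)\leq\V^2(c_k)\leq2\Big(\sum_k|c_k|^2\Big)^{1/2}.
\end{equation}

Every interval $[i,j)\subset[0,2^n)$ with integer endpoints is a disjoint union of dyadic intervals, at most two of each length. By Minkowski's inequality, this gives the Rademacher--Menshov inequality in the form of \cite{LL}:
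\begin{equation}\label{e:RM}
\V^2(c_j:0\leq j\leq2^n)\leq\sqrt2\sum_{l=0}^n\Big(\sum_{0\leq s<2^{n-l}}|c_{(s+1)2^l}-c_{s2^l}|^2\Big)^{1/2}.
\end{equation}

Finally, if the index set is partitioned into consecutive intervals $I_j=[a_j,b_j]$, then, as in \cite{JSW},
\begin{equation}\label{e:split}
\V^r(c_k)\leq\V^2(c_{b_j}:j)+3\Big(\sum_j\V^r(c_k:k\in I_j)^2\Big)^{1/2}.
\end{equation}
To see this, subtract the sequence equal to $c_{b_j}$ on $I_j$. What remains is bounded on $I_j$ by $\V^r(c_k:k\in I_j)$, and an increasing sequence of indices enters and leaves each $I_j$ at most once.

\section{The Proof of Theorem \ref{t:L2}}\label{s:L2}
We first note that the shape of the cut-off does not matter. Suppose that
\[ |m(t)-\mathbf 1_{(-1,1)}(t)|\lesssim\min\{|t|,|t|^{-1}\}, \]
and let $M_k$ be the multiplier with symbol $m(2^k\eta(\beta))$. Then $\sum_k|m(2^k\eta(\beta))-\mathbf 1_{R_k}(\beta)|^2\lesssim1$ for every $\beta$, so \eqref{e:triv} and Plancherel's theorem give
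\begin{equation}\label{e:square}
\|\V^r(M_kf-\Xi_kf:k\in\Z)\|_2\lesssim\|f\|_2.
\end{equation}
If $\Theta$ is separated and $m=\varphi$, then $M_k=\Phi_k$ for $k\geq1$. So the second assertion of Theorem \ref{t:L2} follows from the first, and for the rest of this section $\Theta$ is arbitrary.

Consider the tent functions
\[ \kappa_k(t):=2^{1-k}(1-2^{1-k}|t|)_+,\qquad\widehat{\kappa_k}(\beta)=\Big(\frac{\sin(\pi2^{k-1}\beta)}{\pi2^{k-1}\beta}\Big)^2. \]
These are even probability densities. The double angle formula shows that $0\leq\widehat{\kappa_{k+1}}\leq\widehat{\kappa_k}\leq1$, and we have $\widehat{\kappa_k}\geq4/\pi^2$ on $[-2^{-k},2^{-k}]$. With $G$ the Riesz product from the introduction, set
\[ \rho_k:=\int G(t)\kappa_k(t)\,dt. \]

\begin{lemma}\label{l:riesz}
The sequence $\rho_k$ is non-increasing, and $1\leq\rho_k\leq2^N$. If $a\leq b$ and $\rho_a\leq2\rho_b$, then the probability density $\mu:=G\kappa_b/\rho_b$ satisfies
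\[ \hat\mu(\theta)\geq\tfrac12\quad\text{for all }\theta\in\Theta,\qquad\text{and}\qquad\kappa_a*\mu\leq2^{2-b}\,\mathbf 1_{[-2^b,2^b]}. \]
\end{lemma}

\begin{proof}
Expanding the product gives a finite sum $G(t)=\sum_\lambda c_\lambda e(\lambda t)$, with $c_\lambda\geq0$, $c_0\geq1$ and $\sum_\lambda c_\lambda=G(0)=2^N$. The first assertion follows, since $\rho_k=\sum_\lambda c_\lambda\widehat{\kappa_k}(\lambda)$.

Next, the identity
\[ (1+\cos x)(2\cos x-1)=\cos x+\cos2x \]
shows that $G(t)(2\cos2\pi\theta t-1)$ is also a sum of exponentials with non-negative coefficients. Its integral against $\kappa_b$ is therefore non-negative. As $\mu$ is even, this says that $2\hat\mu(\theta)-1\geq0$.

Finally, $\kappa_a*\mu$ vanishes outside $[-2^b,2^b]$. We have $\mu\leq2^{1-b}G/\rho_b$, and
\[ \kappa_a*G(t)=\sum_\lambda c_\lambda\widehat{\kappa_a}(\lambda)e(\lambda t)\leq\rho_a\leq2\rho_b. \qedhere \]
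\end{proof}

The key point is that on such a range of scales the number of frequencies plays no role.

\begin{proposition}\label{p:block}
Suppose that $a\leq b$, that $\rho_a\leq2\rho_b$, and that $\hat f$ vanishes outside $R_a$. Then
\[ \|\V^r(\Xi_kf:a\leq k\leq b)\|_2\lesssim\frac r{r-2}\|f\|_2. \]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:L2}, Assuming Proposition \ref{p:block}]
By monotone convergence, we may confine $k$ to a finite interval. Partition that interval according to the value of $\lfloor\log_2\rho_k\rfloor$. By Lemma \ref{l:riesz}, this produces at most $N+1$ consecutive intervals $I_j=[a_j,b_j]$, each with $\rho_{a_j}\leq2\rho_{b_j}$.

The functions $f_j:=\Xi_{a_j}f-\Xi_{b_j}f$ have their Fourier transforms in the disjoint sets $R_{a_j}\setminus R_{b_j}$, and $\Xi_kf=\Xi_{b_j}f+\Xi_kf_j$ for $k\in I_j$. So Proposition \ref{p:block} yields
\[ \sum_j\|\V^r(\Xi_kf:k\in I_j)\|_2^2\lesssim\Big(\frac r{r-2}\Big)^2\sum_j\|f_j\|_2^2\leq\Big(\frac r{r-2}\Big)^2\|f\|_2^2. \]
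Now apply \eqref{e:RM} to the sequence $\Xi_{b_j}f$, with $n=\lceil\log_2N\rceil$, repeating the last term if necessary. For each $l$ the differences that appear have disjoint Fourier supports, whence
\[ \|\V^2(\Xi_{b_j}f:j)\|_2\leq\sqrt2\,(n+1)\|f\|_2. \]
Inserting these two bounds into \eqref{e:split} proves the theorem.
\end{proof}

It remains to prove the proposition. We write each wave as $e(\beta x)=e(\eta(\beta)x)\,e(\theta(\beta)x)$ and give the two factors separate variables. Only the first variable sees the scale $k$.

\begin{proof}[Proof of Proposition \ref{p:block}]
By \eqref{e:square}, we may replace $\Xi_k$ by the operators $M_k$ associated to $m(t)=\int_0^1e(-ts)\,ds$. Let $\mu$ be as in Lemma \ref{l:riesz}, and define
\[ \hat h(\beta):=\frac{\hat f(\beta)}{\widehat{\kappa_a}(\eta(\beta))\,\hat\mu(\theta(\beta))}\quad(\beta\in R_a),\qquad H(y,u):=\int_{R_a}\hat h(\beta)\,e\big(\eta(\beta)y+\theta(\beta)u\big)\,d\beta. \]
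The denominator is at least $2/\pi^2$. Since $R_a$ has finite measure, $\hat h$ is integrable and $H$ is bounded and continuous. The function $y\mapsto H(y,y+s)$ has Fourier transform $\mathbf 1_{R_a}(\beta)\hat h(\beta)e(\theta(\beta)s)$, so
\begin{equation}\label{e:diag}
\int|H(y,y+s)|^2\,dy\lesssim\|f\|_2^2\qquad\text{for every }s\in\R.
\end{equation}

Let the averages $A_t$ act on $H$ in the first variable. Then $A_{2^k}$ multiplies $\hat h(\beta)$ by $m(2^k\eta(\beta))$, while convolving with $\kappa_a$ in $y$ and with $\mu$ in $u$ cancels the denominator. This gives the exact formula
\[ M_kf(x)=\iint A_{2^k}H(y,u)\,\kappa_a(x-y)\,\mu(x-u)\,dy\,du. \]
Put $W(y,u):=\V^r(A_{2^k}H(y,u):a\leq k\leq b)$. Since $\kappa_a$ and $\mu$ are probability densities, the triangle inequality and Cauchy--Schwarz give
\[ \V^r(M_kf:a\leq k\leq b)(x)^2\leq\iint W(y,u)^2\,\kappa_a(x-y)\,\mu(x-u)\,dy\,du. \]
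Integrating in $x$ and using Lemma \ref{l:riesz}, we find
\begin{align*}
\|\V^r(M_kf:a\leq k\leq b)\|_2^2&\leq\iint W(y,u)^2\,(\kappa_a*\mu)(y-u)\,dy\,du\\
&\leq2^{2-b}\iint_{|y-u|\leq2^b}W(y,u)^2\,dy\,du.
\end{align*}
Fix $u$. Because $k\leq b$, the values of $W(\cdot,u)$ on $[u-2^b,u+2^b]$ depend only on the restriction of $H(\cdot,u)$ to $[u-2^{b+1},u+2^{b+1}]$. Applying Proposition \ref{p:lep} to this restriction, and then \eqref{e:diag}, we bound the last expression by a constant times
\[ \Big(\frac r{r-2}\Big)^2\,2^{-b}\int_{|s|\leq2^{b+1}}\int|H(y,y+s)|^2\,dy\,ds\lesssim\Big(\frac r{r-2}\Big)^2\|f\|_2^2. \qedhere \]
\end{proof}

\section{The Proof of Theorem \ref{t:Lp}}\label{s:Lp}
From now on $\Theta$ is separated, $k\geq1$, and $B:=\frac r{r-2}+\log N$. We write $|c|$ for the norm of $c\in\ell^2(\Theta)$, and set $P_c(x):=\sum_\theta c_\theta e(\theta x)$. For any $z$, the functions $e(\theta x)\frac{\sin\pi(x-z)}{\pi(x-z)}$ are orthonormal, because their Fourier supports are disjoint. Therefore
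\begin{equation}\label{e:sieve}
\int_J|P_c(x)|^2\,dx\lesssim|c|^2\qquad\text{for every interval $J$ of length }1.
\end{equation}

Let $\phi:=\varphi^\vee$ and $\phi_k(x):=2^{-k}\phi(2^{-k}x)$. Fix a smooth $\chi$ with $\mathbf 1_{[-1/4,1/4]}\leq\chi\leq\mathbf 1_{[-1/2,1/2]}$, and associate to $f$ the vector
\[ \vec f:=(f_\theta)_{\theta\in\Theta},\qquad f_\theta:=\chi^\vee*(e(-\theta\,\cdot)f). \]
For $\ell^2(\Theta)$-valued functions $\vec g$, define the sublinear operator
\[ \T\vec g(x):=\V^r\Big(\sum_\theta e(\theta x)\,\phi_k*g_\theta(x):k\geq1\Big). \]
Since $\phi_k*\chi^\vee=\phi_k$, we have $\V^r(\Phi_kf)=\T\vec f$. Conversely, $\T\vec g=\V^r(\Phi_kg)$ for the orthogonal sum $g:=\sum_\theta e(\theta\,\cdot)(\chi^\vee*g_\theta)$. So Theorem \ref{t:L2} gives
\begin{equation}\label{e:T2}
\|\T\vec g\|_2\lesssim B\|\vec g\|_2.
\end{equation}

\begin{proof}[Proof of \eqref{e:weak}]
As $|f_\theta|\leq|\chi^\vee|*|f|$, we have $\|\vec f\|_1\lesssim N^{1/2}\|f\|_1$. It is thus enough to show that $|\{\T\vec f>\lambda\}|\lesssim B\lambda^{-1}\|\vec f\|_1$ for each $\lambda>0$.

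Take the ordinary Calder\'on--Zygmund decomposition $\vec f=\vec g+\sum_I\vec b_I$ at height $\lambda/B$. The intervals $I$ are disjoint, each $\vec b_I$ is supported on $I$ and has mean zero, and
\[ \|\vec g\|_2^2\lesssim\frac\lambda B\|\vec f\|_1,\qquad\sum_I|I|\leq\frac B\lambda\|\vec f\|_1,\qquad\sum_I\|\vec b_I\|_1\lesssim\|\vec f\|_1. \]
By \eqref{e:T2}, both $\{\T\vec g>\lambda/2\}$ and $\bigcup_I2I$ have measure $\lesssim B\lambda^{-1}\|\vec f\|_1$. By Chebyshev's inequality, we need only prove that
\begin{equation}\label{e:bad}
\int_{(2I)^c}\T\vec b_I(x)\,dx\lesssim\|\vec b_I\|_1.
\end{equation}
Let $z$ be the center of $I$. For $y\in I$ and $x\notin2I$, the mean value theorem gives
\[ \sum_{k\geq1}|\phi_k(x-y)-\phi_k(x-z)|\lesssim\sum_{k\geq1}\frac{4^{-k}|I|}{(1+2^{-k}|x-z|)^3}\lesssim\frac{|I|}{(1+|x-z|)^2}. \]
Bounding the variation by twice the sum over $k$, and using the mean zero condition, we obtain
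\[ \T\vec b_I(x)\lesssim\frac{|I|}{(1+|x-z|)^2}\int_I|P_{\vec b_I(y)}(x)|\,dy,\qquad x\notin2I. \]
Cut $(2I)^c$ into unit intervals and apply \eqref{e:sieve} on each. The left side of \eqref{e:bad} is then at most a constant times $\|\vec b_I\|_1\sum_{n\geq0}|I|(1+|I|+n)^{-2}\lesssim\|\vec b_I\|_1$.
\end{proof}

\begin{proof}[Proof of \eqref{e:Lp}]
Note that $B\lesssim_\epsilon\frac r{r-2}N^\epsilon$. For $1<p\leq2$, Marcinkiewicz interpolation between \eqref{e:weak} and Theorem \ref{t:L2} gives the constant $C_pBN^{1/p-1/2}$, which suffices. For $p>2$, we claim that
\begin{equation}\label{e:crude}
\|\V^r(\Phi_kf)\|_q\lesssim_q\frac r{r-2}N^{1/2}\|f\|_q,\qquad2\leq q<\infty.
\end{equation}
Given this, interpolation with Theorem \ref{t:L2} gives the constant $C_{p,q}BN^{\tau/2}$ for any $q>p$, where $\tau=(\frac12-\frac1p)/(\frac12-\frac1q)$. Since $\tau/2\to\frac12-\frac1p$ as $q\to\infty$, the estimate \eqref{e:Lp} follows.

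We turn to \eqref{e:crude}. For $|c|=1$, Cauchy--Schwarz, \eqref{e:sieve} and the decay of $\chi^\vee$ show that
\[ \Big|\sum_\theta\overline{c_\theta}f_\theta(x)\Big|^2=\Big|\int\chi^\vee(x-y)f(y)\overline{P_c(y)}\,dy\Big|^2\lesssim|\chi^\vee|*|f|^2(x). \]
Hence $|\vec f|^2\lesssim|\chi^\vee|*|f|^2$, and so $\|\vec f\|_q\lesssim\|f\|_q$. Also, integration by parts gives
\[ \phi_k*g=-\int_\R t\phi'(t)\,A_{2^kt}g\,dt, \]
so Proposition \ref{p:lep} and its reflection imply $\|\V^r(\phi_k*g)\|_q\lesssim_q\frac r{r-2}\|g\|_q$.

Now let $f^\sigma:=\sum_\theta\sigma_\theta f_\theta$, with independent random signs $\sigma_\theta$. By Cauchy--Schwarz and Khintchine's inequality,
\[ |\Phi_kf-\Phi_lf|\leq N^{1/2}|(\phi_k-\phi_l)*\vec f|\lesssim N^{1/2}\,\mathbb E\,|(\phi_k-\phi_l)*f^\sigma|. \]
Minkowski's inequality and a second use of Khintchine's inequality therefore yield
\[ \|\V^r(\Phi_kf)\|_q\lesssim N^{1/2}\,\mathbb E\|\V^r(\phi_k*f^\sigma)\|_q\lesssim_q\frac r{r-2}N^{1/2}\,\mathbb E\|f^\sigma\|_q\lesssim_q\frac r{r-2}N^{1/2}\|\vec f\|_q, \]
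which proves \eqref{e:crude}.
\end{proof}

\end{document}
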